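# The Optimal Regret of Differentially Private Prediction from Experts under Continual Observation

Claude

*Autonomous unpublished manuscript*

## Abstract

Under continual observation, privately tracking the largest column of a $d$-column histogram requires error polynomial in $d$ on long streams. We study the version of this task in which the selected column earns its entry in the next row, and the total is compared with the largest column sum. This is prediction from experts against an oblivious adversary. We determine its optimal regret up to a universal constant factor. For $T$ rows, $\epsilon\le1$ and $0\le\delta\le T^{-2}$, the optimal regret under $(\epsilon,\delta)$-differential privacy is

$$\Theta\left(\min\left\{T,\ \sqrt{T\log d}+\frac{\log d}{\epsilon}\left(\log(2+\epsilon T)+\min\left\{\log d,\sqrt{\log d\,\log(1/\delta)}\right\}\right)\right\}\right).$$

In particular, the cost of privacy depends on the length of the stream, even for two experts, and this dependence multiplies $\log d$. The matching algorithm takes $O(d)$ operations per row and does not need to know $T$. It combines a reduction from $d$ experts to a constant number with a new private counter that is bounded and almost unbiased.

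## 1 Introduction

Differential privacy [DMNS06] requires that changing one data item has little effect on the distribution of an algorithm's output. Under *continual observation* [DNPR10, CSS11], the items arrive one at a time and the algorithm produces an output at each of $T$ time steps. The guarantee must then cover the whole output sequence. We consider event-level privacy, where neighboring streams differ at one time step.

For a single counter, the optimal maximum error under $\epsilon$-differential privacy is now known to be $\Theta(\epsilon^{-1}\log^2T)$ [BDL26, HL26]. When each item is a row with $d$ entries, the basic tasks are to maintain the column sums (Histogram) and to name the largest column (SumSelect). Henzinger, Sricharan and Steiner [HSS23] asked whether the costs of the dimension and of the stream length have to multiply. They gave an algorithm with error $O(\epsilon^{-1}(d\log^2(dc_{\max})+\log T))$, where $c_{\max}$ bounds the answers. A polynomial dependence on $d$ is unavoidable for long streams, even for SumSelect [JRSS23].

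A column is often selected in order to act on it. What matters then is how much the selected columns earn, compared with the best single column. This difference is the *regret*, and the task is prediction from experts. It was among the first applications of private counters [DNPR10]. A sequence of papers reduced its privacy cost from polynomial in $d$ or $T$ [JT14, AS17, AFKT23a, AKLT24] to near-optimal [Few26]. To our knowledge, however, no lower bound was known beyond the sum of the non-private regret $\sqrt{T\log d}$ and the cost $\epsilon^{-1}\log d$ of selecting one column once [SU17]. It was therefore open whether continual observation costs anything at all here.

We show that it does, and we determine how much. Table 1 summarizes the results.

| Setting | Existing upper bounds | Existing lower bound | Our tight bound |
|---|---|---|---|
| $d=2$ | $\epsilon^{-1}\log^2T$ [AS17] | $\epsilon^{-1}$ | $\epsilon^{-1}\log(2+\epsilon T)$ |
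| $\delta=0$ | $\epsilon^{-1}d\log d\log^2T$ [AS17]; near-optimal [Few26] | $\epsilon^{-1}\log d$ | $\epsilon^{-1}\log d\,\log(d+\epsilon T)$ |
| $0<\delta\le T^{-2}$ | $\tilde O(\epsilon^{-2/3}T^{1/3}\log d)$ [AKLT24]; near-optimal [Few26] | $\epsilon^{-1}\log d$ | $\epsilon^{-1}\log d\,(\log(2+\epsilon T)+\Lambda)$ |

*Table 1: The term that privacy adds to $\sqrt{T\log d}$. The regret is also capped at $T$. The quantity $\Lambda$ is defined in (1).*

### 1.1 Overview of results

Let $\mathcal R(T,d,\epsilon,\delta)$ be the smallest worst-case expected regret of an $(\epsilon,\delta)$-differentially private algorithm (see Section 2.3). Define

$$\Lambda=\min\left\{\ln d,\sqrt{\ln d\,\ln(1/\delta)}\right\},\qquad \Gamma=\ln(2+\epsilon T)+\Lambda,\qquad R^*(T)=\min\left\{T,\sqrt{T\ln d}+\frac{\Gamma\ln d}{\epsilon}\right\},\tag{1}$$

where $\Lambda=\ln d$ if $\delta=0$.

**Theorem 1.** *Let $T,d\ge2$ and $0<\epsilon\le1$. The following hold with universal constants.*

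1. *For every $0\le\delta\le1/2$, there is an $(\epsilon,\delta)$-differentially private algorithm with regret $O(R^*(T))$. It uses $O(d)$ operations on real numbers per row and does not need to know $T$.*
2. *For every $0\le\delta\le T^{-2}$, we have $\mathcal R(T,d,\epsilon,\delta)=\Omega(R^*(T))$. This holds even if $T$ is known and all entries are 0 or 1.*

**The price of continual observation.** The factor $\Gamma$ is the price, up to constants, of selecting continually instead of once. Its two parts add. So the logarithm of the stream length multiplies $\log d$, but it does not multiply the larger term $\Lambda\log d$. For two experts and $\epsilon=T^{-1/2}$, the optimal regret is $\Theta(\sqrt T\log T)$, whereas the earlier lower bounds give $\Omega(\sqrt T)$.

**When privacy is free.** Theorem 1 identifies the smallest $\epsilon$ at which the non-private rate is attainable.

**Corollary 1.** *Let $2\le d\le T$ and $\delta\le T^{-2}$, and let $T\to\infty$. Regret $O(\sqrt{T\log d})$ is achievable if and only if $\epsilon=\Omega\big(\log T\cdot\sqrt{\log d/T}\big)$.*

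Indeed, $\Gamma=O(\log T)$ here. Conversely, the non-private rate requires $\epsilon=\Omega(T^{-1/2})$, and then $\Gamma=\Omega(\log T)$.

**Pure and approximate privacy.** If $d\le T^{O(1)}$ and $\delta\le T^{-2}$, then $\Lambda=\Theta(\log d)$, so allowing $\delta>0$ gains only a constant factor. Unlike in continual counting, the dependence on $T$ is the same under both notions of privacy.

The regret bounds are in expectation and for streams that are fixed in advance. The second restriction is necessary: against an adaptive adversary, pure privacy with $\epsilon\le1/10$ and $d\ge2T$ forces linear regret [AFKT23a]. We have not optimized constants.

### 1.2 Technical Overview

**Lower bound in $T$.** We let each column drift according to a Gaussian process with covariance about $\beta/|t-s|$. Every time scale then contributes equally, and the best column leads by about $\sqrt{\beta T\log(\epsilon T)\log d}$. The algorithm can profit from the drift only by correlating its outputs with earlier rows. Its gain is the sum of these correlations with weights $\beta/(t-s)$.

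Bounding each correlation by $O(\epsilon)$ loses a logarithm and gives nothing new. However, outputs are uncorrelated with the randomness of later rows, so we may extend the weights antisymmetrically. The resulting matrix has norm $O(\beta)$, as in Hilbert's inequality, and the gain is $O(\epsilon\beta T)$. Optimizing $\beta$ gives the bound.

**Lower bound in $d$.** We discard a random half of the columns $\Theta(\log d)$ times. An online algorithm must then use $\Omega(\log d)$ different good columns. A fingerprinting argument shows that naming so many good columns is expensive.

**Two columns.** The binary tree mechanism has noise of order $\epsilon^{-1}\log^{3/2}T$ at a typical time step, which is too large for us. Regret, however, depends only on the *expected* action. So we can use a counter whose noise is as large as its signal, provided it is bounded and has almost no bias. Section 3 builds such a counter for almost increasing streams that stay below $O(\epsilon^{-1}\log T)$. Section 4 splits a general stream into pieces, each a difference of two such streams. The extra gain that the counter earns in a piece pays for the noise added at the end of the piece.

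**Many columns.** Multiplicative weights with rate $\eta$ is private if its distribution is accessed only a few times. We cut time into *segments* and access the distribution a constant number of times in each. The key point is that our algorithm *beats* the multiplicative weights potential by $\Omega(1/\eta)$ per segment, in expectation and apart from the usual $O(\eta)$ cost per row.

After $O(\log d)$ segments this surplus equals the cost $\eta^{-1}\ln d$ of starting over, so we forget all past rows. A row therefore costs $O(\eta\log T)$ privacy in its own segment, and $O(\eta)$ in each of $O(\log d)$ later segments. This is why the two parts of $\Gamma$ add.

### 1.3 Related work

**Private prediction from experts.** Jain and Thakurta [JT14] and Agarwal and Singh [AS17] add noise to the column sums. Asi, Feldman, Koren and Talwar [AFKT23a] and Asi, Koren, Liu and Talwar [AKLT24] use algorithms that rarely switch columns, and the latter paper proves a lower bound for a class of such algorithms. For streams with a perfect expert, [AFKT23b] obtains polylogarithmic regret from $O(\log d)$ uses of the exponential mechanism. Li and Ye [LY26] prove bounds in terms of the loss of the best expert. For independent, identically distributed rows with a gap, Cesari and Colomboni [CC26] obtain a privacy cost of $O(\epsilon^{-1}\log d)$, independent of $T$.

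The closest work is [Few26], which obtains near-optimal regret under pure privacy while following few experts at a time. We do not claim near-optimality as new. Our contribution is the matching pair of bounds, and our proofs do not use the results of [Few26]. As in that paper, we keep the coins of the inner learners away from all stopping times.

**Techniques.** Cutting a stream into pieces with the sparse vector technique is due to Dwork, Naor, Reingold and Rothblum [DNRR15], and was extended to histograms in [HSS23]. Picking a rising expert with exponentially growing probability goes back to Awerbuch, Azar, Fiat and Leighton [AAFL96]. Small pools of experts are used for memory-bounded learning in [PZ23]. The decomposition in Section 4 is Skorokhod's reflection map.

Both lower bounds use the fingerprinting method [BUV14]. We take the Beta prior from [SU17] and the repetition of rows from [SU16]. Antisymmetric extension is the classical way to show that triangular truncation has logarithmic norm [KP70].

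## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, $y^+=\max\{y,0\}$ and $y^-=\max\{-y,0\}$. The Laplace distribution with scale $b$ is $\mathrm{Lap}(b)$. All constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal.

### 2.1 Differential Privacy Preliminaries

**Definition 1.** Two streams are *neighboring* if they differ in one row. An algorithm $A$ is *$(\epsilon,\delta)$-differentially private* if $\Pr[A(x)\in S]\le e^\epsilon\Pr[A(x')\in S]+\delta$ for all neighboring $x,x'$ and all sets $S$ of output sequences.

When two inputs are being compared, we call a positive quantity *$\mu$-stable* if its two values differ by a factor of at most $e^\mu$.

**Fact 1.** *Sums and integrals of $\mu$-stable quantities are $\mu$-stable. Under products and quotients, the stability parameters add. Applying a concave increasing function $\phi:[0,\infty)\to[0,\infty)$ preserves $\mu$-stability.*

The last claim holds because $\phi(y)\le\phi(cy)\le c\,\phi(y)$ for $c\ge1$.

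**Transcripts.** Our algorithms consist of subroutines with independent coins. The *transcript* lists all outputs of all subroutines, and the published output is a post-processing of it. Once a transcript is fixed, the input of each subroutine depends only on the stream. By induction over time, the algorithm produces the transcript exactly when each subroutine produces its part on that input. Hence the probability (or density) of a transcript is a product with one factor per subroutine. Our privacy proofs bound these factors separately.

**Fact 2 (sparse vector technique [DR14, Section 3.6]).** *AboveThreshold with threshold $\theta$ and scale $b$ draws $\xi\sim\mathrm{Lap}(2b)$. It reads values $q_1,q_2,\dots$ and stops at the first $t$ with $q_t+\mathrm{Lap}(4b)\ge\theta+\xi$, using fresh noise for each value.*

1. *If every value changes by at most $s$, the probability of each sequence of answers is $(s/b)$-stable.*
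2. *Let $\alpha=8b\ln(2n/\beta)$. On at most $n$ values, with probability at least $1-\beta$, it stops only at a value $\ge\theta-\alpha$ and continues only at values $\le\theta+\alpha$.*

**Fact 3 (advanced composition [DRV10]).** *Consider at most $k$ adaptively chosen steps, in each of which the conditional probability of every outcome is $\mu$-stable, with $\mu\le1$. With probability at least $1-\delta$, the sum of their log-likelihood ratios is at most $2k\mu^2+\mu\sqrt{2k\ln(1/\delta)}$.*

**Fact 4 (group privacy).** *If $A$ is $(\epsilon,\delta)$-differentially private and $x,x'$ differ in at most $m$ rows, then $\Pr[A(x)\in S]\le e^{\epsilon m}(\Pr[A(x')\in S]+m\delta)$.*

### 2.2 Probability Preliminaries

**Fact 5.** *For $d\ge2$ independent standard Gaussians, $\mathbb E\max_ig_i=\Omega(\sqrt{\ln d})$ and $\mathbb E\max_i|g_i|^3=O(\ln^{3/2}d)$.*

**Fact 6 (Gaussian integration by parts).** *If $g$ is a centered Gaussian vector and $F$ is smooth with bounded gradient, then $\mathbb E[g_aF(g)]=\sum_b\mathrm{Cov}(g_a,g_b)\,\mathbb E[\partial_bF(g)]$.*

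### 2.3 Problem Definition

> **Prediction from Experts**
>
> A stream $x^1,\dots,x^T\in[0,1]^d$ is fixed in advance. At each time $t$:
> - **Select** a column $e^t\in[d]$.
> - **Read** the row $x^t$ and gain $x^t_{e^t}$.
>
> **Regret:** $\max_i\sum_tx^t_i-\mathbb E\sum_tx^t_{e^t}$.
>
> **Neighboring definition:** the streams differ in one row.

Appending zero rows does not change the regret. So an algorithm for length $T$ has the same guarantees on shorter streams.

## 3 Bounded Counting

Fix $\Delta>0$ and $m\in\mathbb N$. We call a real sequence $P_0=0,P_1,P_2,\dots$ *almost increasing* if $P_{t'}\ge P_t-4\Delta$ whenever $t\le t'$. Put $P_t=0$ for $t<0$, and for real $s$ let

$$f(s)=\exp\big(P_{\lceil s\rceil}/(4\Delta)\big).$$

The counter chooses one random time scale and splits time into blocks at that scale. In each block it reveals one threshold crossing. Averaging over the scale makes a sum of logarithms telescope.

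> **Algorithm 1: Bounded counter**
> 1. Draw $J$ uniformly from $\{0,\dots,m-1\}$ and let $r=2^J$. Draw $U$ uniformly from $[0,r)$. The points of $U+r\mathbb Z$ are the *anchors*. Each anchor $a$ has an independent value $\zeta_a$, uniform in $[0,6]$.
> 2. After reading $P_t$, for $t\ge1$, let $a$ be the anchor with $r\le t-a<2r$. Compute $I_a(t)=\int_a^tf(s)/f(a)\,ds$ and $\rho_a(t)=r/I_a(t)$.
> 3. Output $\hat P_t=4m\Delta\big(\ln2-6\cdot\mathbf 1[\zeta_a\le\rho_a(t)]\big)$.

Always $|\hat P_t|\le24m\Delta$. If $P$ is almost increasing, then $f(s)/f(a)\ge1/e$ for $s\ge a$, and so $\rho_a(t)\le e<3$.

### 3.1 Privacy

**Lemma 1.** *Consider two almost increasing sequences whose increments differ by at most $s$ in $\ell_1$ norm. The probability of each output sequence is $(3s/(2\Delta))$-stable.*

*Proof.* Fix $J$ and $U$. Let $\mu_a$ be the total change of the increments with index in $(a,a+2r)$, divided by $4\Delta$. Each index lies in at most two of these windows, so $\sum_a\mu_a\le s/(2\Delta)$.

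At the times $t_1,\dots,t_2$ served by anchor $a$, both $I_a(t)$ and its increments are $\mu_a$-stable. Since $\rho_a$ decreases, the indicators at these times consist of some ones followed by zeros. Each such pattern has one of the probabilities

$$1-\frac{\rho_a(t_1)}6,\qquad \frac{\rho_a(t)-\rho_a(t+1)}6=\frac r6\cdot\frac{I_a(t+1)-I_a(t)}{I_a(t)\,I_a(t+1)},\qquad \frac{\rho_a(t_2)}6 .$$

The last two are $3\mu_a$-stable by Fact 1. The first is $\mu_a$-stable, because $|d\ln(1-y)/d\ln y|\le1$ for $y\le1/2$. Multiplying over the anchors proves the lemma. ∎

### 3.2 Accuracy

**Lemma 2.** *If $P$ is almost increasing and $1\le t\le2^{m-1}$, then*

$$|\mathbb E\hat P_t-P_t|\le8\Delta\,t\,2^{-m}F,\qquad\text{where }F=\max_{s\le t}f(s).$$

*Proof.* Given $J$, the distance $\ell=t-a$ is uniform in $[r,2r)$. Hence

$$\mathbb E[\rho_a(t)\mid J]=\int_r^{2r}\frac{f(t-\ell)}{\int_{t-\ell}^tf}\,d\ell=\ln\int_{t-2r}^tf-\ln\int_{t-r}^tf .$$

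The sum over $J$ telescopes, and $\int_{t-1}^tf=\exp(P_t/(4\Delta))$. Therefore

$$\mathbb E\hat P_t=P_t-4\Delta\ln\Big(2^{-m}\int_{t-2^m}^tf\Big).$$

Since $f=1$ on $(-\infty,0]$, the argument of the logarithm lies in $[1-t2^{-m},\,1+t2^{-m}F]$. The claim follows from $t2^{-m}\le1/2$ and $F\ge1$. ∎

## 4 Two Columns

With two columns, only the differences $z_t\in[-1,1]$ matter. The algorithm outputs a bit $\sigma_t$ before reading $z_t$ and gains $\sigma_tz_t$. Let $n\ge2$ bound the length of the stream, and let $L\ge1$ be a parameter. If $L>n$, always outputting 0 satisfies Lemmas 4 and 5 below, so assume $L\le n$. Set

$$h=\lceil\ln n\rceil,\qquad\Delta=L/h,\qquad m=40h,\qquad\gamma=10^{-4}/L,\qquad\psi(G)=\gamma^{-1}\ln(1+e^{\gamma G}).$$

The algorithm cuts the stream into *pieces*. Within a piece we number the entries from 1 and write $S_t=z_1+\dots+z_t$. Let $Y_0=0$, and let $Y_t$ be the point of $[-\Delta,\Delta]$ closest to $Y_{t-1}+z_t$. The overflow is $w_t=Y_{t-1}+z_t-Y_t$, which satisfies $|w_t|\le1$. Define

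$$P_t=2Y_t+\sum_{j\le t}w_j^+,\qquad Q_t=\sum_{j\le t}w_j^-,\qquad D_t=\sum_{j\le t}|w_j|.$$

Both $P$ and $Q$ are almost increasing, and $P_t-Q_t=S_t+Y_t$.

**Lemma 3.**
1. *Changing one entry by $s$ changes each $D_t$ by at most $s$. It changes the increments of $Q$ by at most $s$, and those of $P$ by at most $4s$, in $\ell_1$ norm.*
2. *For every $k$, we have $\sum_{t\le k}(P_{t-1}-Q_{t-1})z_t\ge\frac12S_k^2+\Delta D_k-k$.*

*Proof.* Both $Y_t$ and $w_t$ are nondecreasing functions of their sum $Y_{t-1}+z_t$. For two inputs this gives

$$|Y_t-Y_t'|+|w_t-w_t'|\le|Y_{t-1}-Y'_{t-1}|+|z_t-z'_t|.$$

Summing yields $\sum_t|w_t-w'_t|\le s$. Part 1 follows, since the increments of $P$ are $2z_t-w_t^++2w_t^-$.

For part 2, we have $2S_{t-1}z_t=S_t^2-S_{t-1}^2-z_t^2$. Also $Y_tw_t=\Delta|w_t|$, so squaring $Y_{t-1}+z_t=Y_t+w_t$ gives

$$2Y_{t-1}z_t\ge Y_t^2-Y_{t-1}^2+2\Delta|w_t|-z_t^2.$$

Add the two relations and sum over $t$. ∎

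> **Algorithm 2: Two columns**
>
> Set $G=0$. Process each piece as follows, with fresh coins.
> 1. Let $q=\psi'(G)\in(0,1)$. Start copies of Algorithm 1 on $P$ and on $Q$, with $\hat P_0=\hat Q_0=0$.
> 2. Before reading $z_t$, output $\sigma_t=1$ with probability $q+2\gamma q(1-q)(\hat P_{t-1}-\hat Q_{t-1})$.
> 3. After reading $z_t$, pass $D_t$ to AboveThreshold with threshold $41L$ and scale $\Delta$. If it stops, add $S_t+\mathrm{Lap}(\Delta)$ to $G$ and close the piece.

The probability in step 2 lies in $[0,1]$, because $2\gamma\cdot48m\Delta<1$.

### 4.1 Privacy

**Lemma 4.** *If one entry changes by $s$, the density of each transcript of Algorithm 2 is $(10hs/L)$-stable.*

*Proof.* The transcript fixes the pieces, and only the factors of the piece containing the changed entry are affected. By Lemma 3, AboveThreshold contributes $s/\Delta$. The noisy sum contributes $s/\Delta$. By Lemmas 1 and 3, the two counters together contribute $7.5s/\Delta$. The bits $\sigma_t$ are post-processing. ∎

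### 4.2 Accuracy

**Lemma 5.** *There is a constant $C_0$ such that, for every fixed stream of length $k\le n$,*

$$\mathbb E\sum_{t\le k}\sigma_tz_t\ge\Big(\sum_{t\le k}z_t\Big)^+-C_0(L+k/L).$$

*Proof.* Apply Fact 2 with $\beta=n^{-3}$, so that $\alpha\le40L$. All copies of AboveThreshold are accurate except with probability $n^{-2}$. Their failure costs at most $2n\cdot n^{-2}\le1$ in expectation. Condition on their coins and assume that they are accurate. This fixes the pieces, and all other coins remain independent.

Consider a piece of length $j$, and condition also on the value $G$ at its start. We have $D_j\le82L$. If the piece was closed, then also $D_j\ge L\ge\Delta$. It follows that $|S_j|\le83L$ and $P_t,Q_t\le84L$ throughout the piece. By Lemma 2, each counter has bias at most $8n^22^{-40h}e^{21h}\le1$. By Lemma 3, the expected gain in the piece is at least

$$qS_j+\gamma q(1-q)\big(S_j^2+2\Delta D_j-6j\big).\tag{2}$$

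Next, $\psi''(G)=\gamma q(1-q)$ and $|\psi'''|\le\gamma\psi''$. Hence for all $y$,

$$\psi(G+y)\le\psi(G)+qy+\tfrac12\gamma q(1-q)\,y^2e^{\gamma|y|}.$$

For $y=S_j+\mathrm{Lap}(\Delta)$, the symmetry of the noise gives

$$\mathbb E\big[y^2e^{\gamma|y|}\big]\le e^{\gamma|S_j|}\Big(\frac{S_j^2}{1-\gamma\Delta}+\frac{2\Delta^2}{(1-\gamma\Delta)^3}\Big)\le2S_j^2+4\Delta^2.$$

So the expected increase of $\psi(G)$ is at most $qS_j+\gamma q(1-q)(S_j^2+2\Delta^2)$. Comparing with (2), the expected gain in a closed piece is at least this increase minus $2\gamma j$.

If the last piece is still open, we update $G$ for it in the analysis only. This loses a further $\gamma\Delta^2/2\le L$. Summing over the pieces, the expected gain is at least

$$\mathbb E\,\psi(G_{\rm final})-\psi(0)-2\gamma k-L.$$

Finally $\psi(0)=O(L)$, and Jensen's inequality gives $\mathbb E\,\psi(G_{\rm final})\ge\psi(\sum_tz_t)\ge(\sum_tz_t)^+$. ∎

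### 4.3 Extension to several strategies

A *strategy* names a column before each row. We combine $K+2$ strategies by a chain of $K+1$ copies of Algorithm 2. Each copy chooses between the next strategy and the output of the chain so far, and it reads the difference of their gains. We call this chain the *combiner*.

**Lemma 6.** *Fix the rows, their number $k\le n$, and the choices of the strategies. The expected gain of the combiner is at least that of the best strategy minus $C_0(K+1)(L+k/L)$. If one row changes by at most $s$ in $\ell_\infty$ norm, the density of each transcript of the combiner is $O((K+1)s\ln n/L)$-stable.*

*Proof.* Given the coins of the earlier copies, the input of a copy is fixed. The first claim follows from Lemma 5 by induction along the chain. Given a transcript, the input of each copy changes in one entry, by at most $2s$. The second claim follows from Lemma 4. ∎

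## 5 Many Columns

We first give an algorithm for $n\ge2$ rows with a learning rate $\eta$, and choose the parameters in Section 5.4. Fix the universal constants

$$\omega=10^{-4},\qquad K=\lceil100\,\omega^{-1}\ln(1/\omega)\rceil,\qquad c_0=\min\Big\{\omega,\frac{0.003}{C_0(K+1)}\Big\}.$$

Let $0<\eta\le c_0$, and set $L=c_0/\eta$ and $\lambda=\ln(n+1)/\omega$.

A segment starts with a distribution $p$ of full support on $[d]$. Number the remaining rows $1,\dots,n'$. For columns $i,b$ and $0\le t\le n'$, define

$$r_{ib}(t)=\eta\sum_{j=1}^t(x^j_i-x^j_b),\qquad M_{ib}(t)=\frac1\lambda\ln\sum_{j=0}^te^{\lambda r_{ib}(j)},\qquad u_{ib}(t)=e^{2M_{ib}(t)},$$

$$N_b(t)=\sum_ip_i\,u_{ib}(t),\qquad\nu_b(t)=\tfrac12\ln N_b(t).$$

Put $u_{ib}(-1)=N_b(-1)=0$. Thus $r_{ib}$ is the scaled lead of $i$ over $b$, and $M_{ib}$ is a smoothed running maximum of this lead:

$$\max_{j\le t}r_{ib}(j)\le M_{ib}(t)\le\max_{j\le t}r_{ib}(j)+\omega.\tag{3}$$

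Both $M_{ib}$ and $\nu_b$ start at 0 and are strictly increasing. By (3) and $\eta\le\omega$, each grows by at most $2\omega$ per row.

The segment follows a baseline column $b$ until the other columns have built a lead of about 1. Meanwhile, *scouts* try to catch a column early in its rise and to collect this lead.

> **Algorithm 3: One segment**
> 1. Draw $b,b'\sim p$ and $\xi,\xi'\sim\mathrm{Lap}(\omega^2)$, all independently.
> 2. Let $\tau$ be the first $t\in[n']$ with $\nu_b(t)\ge1+\xi$. Let $\tau'$ be the first $t\in[n']$ with $\nu_{b'}(t)\ge1+\xi'$. Either is $\infty$ if there is no such $t$. The segment ends after row $k=\min\{\tau,n'\}$.
> 3. Maintain $K+2$ strategies.
>    - The *baseline* always follows $b$.
>    - The *switch* follows $b$ up to row $\tau'$, and $b'$ afterwards.
>    - Each of $K$ independent *scouts* starts on $b$. At times $t=0,1,\dots$, until it has picked a column, it picks column $i$ with probability $p_i\big(u_{ib}(t)-u_{ib}(t-1)\big)/(1+N_b(t))$. After picking $i$ at time $t_0$, it follows $i$ from row $t_0+1$. It passes the values $r_{ib}(t)-r_{ib}(t_0)$, for $t>t_0$, to AboveThreshold with threshold $1-5\omega$ and scale $\omega/(8\ln(2n/\omega))$. When this stops, the scout returns to $b$ permanently.
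> 4. Select columns by running the combiner, with parameter $L$, on these strategies.

All steps can be carried out online. The probabilities that a scout does not pick telescope, which gives

$$\Pr[\text{no pick up to time }t]=\frac1{1+N_b(t)},\qquad\Pr[\text{pick }i\text{ at time }t]=\frac{p_i\big(u_{ib}(t)-u_{ib}(t-1)\big)}{(1+N_b(t-1))(1+N_b(t))}.\tag{4}$$

> **Algorithm 4: Many columns**
>
> Run Algorithm 3 repeatedly until the stream ends. Group the segments into *epochs* of $E=\lceil200\ln d\rceil$ consecutive segments. Start each segment with $p_i\propto e^{\eta c_i}$, where $c_i$ is the sum of column $i$ over the earlier rows of the current epoch.

### 5.1 Privacy

The transcript of a segment contains $b$, $b'$ and its length. It records whether and when $\tau$ and $\tau'$ occur within the segment, and it contains the picks and returns of the scouts and the transcript of the combiner. It does not contain $p$, $\xi$ or $\xi'$.

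**Lemma 7.** *Suppose that every $p_i$ is $\kappa$-stable and that one row changes by at most $s$ in $\ell_\infty$ norm. Then the density of each transcript of a segment is $O(\kappa+\eta s\ln n)$-stable. It depends only on $p$ and on the rows inside that segment.*

*Proof.* Let $\mu=\kappa+\lambda\eta s$. In this proof, "stable" means $O(\mu)$-stable. The probabilities of $b$ and $b'$ are stable.

Each $r_{ib}(t)$ changes by at most $2\eta s$. So $e^{\lambda r_{ib}(t)}$ and $\Sigma(t)=\sum_{j\le t}e^{\lambda r_{ib}(j)}$ are stable. We have $u_{ib}(t)=\Sigma(t)^{2/\lambda}$ with $2/\lambda\le1$, and for $t\ge1$,

$$u_{ib}(t)-u_{ib}(t-1)=u_{ib}(t-1)\Big[\Big(1+\frac{e^{\lambda r_{ib}(t)}}{\Sigma(t-1)}\Big)^{2/\lambda}-1\Big].$$

By Fact 1, $u_{ib}$ and its increments are stable, and so are $N_b$ and its increments. Hence both probabilities in (4) are stable.

It also follows that $\nu_b(t)$ changes additively by $O(\mu)$, and that

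$$\nu_b(t)-\nu_b(t-1)=\tfrac12\ln\Big(1+\frac{N_b(t)-N_b(t-1)}{N_b(t-1)}\Big)$$

is stable. For $t\ge2$, the probability of $\tau=t$ is this increment times the average density of $1+\xi$ over $[\nu_b(t-1),\nu_b(t)]$. The logarithm of that density is $\omega^{-2}$-Lipschitz, so the probability is stable. The probabilities of $\tau=1$ and of $\tau>t$ are Laplace tails evaluated at $\nu_b(1)$ and $\nu_b(t)$, so they are stable too. The same argument applies to $\tau'$.

The $K$ copies of AboveThreshold contribute $O(\eta s\ln n)$ by Fact 2, and so does the combiner by Lemma 6. There are $O(1)$ factors in total, and none involves a row after the end of the segment. ∎

**Lemma 8.** *Suppose that one row changes by at most $s$ in $\ell_\infty$ norm. The log-likelihood ratio of a transcript of Algorithm 4 is a sum of one term per segment. The term of the segment containing that row is at most $\epsilon_1=O(\eta s\ln n)$ in absolute value. The later segments of the same epoch are $\epsilon_2$-stable steps, with $\epsilon_2=O(\eta s)$. All other terms are zero.*

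*Proof.* The segment containing the row has the same $p$ on both inputs. Later segments of its epoch have the same rows, and their $p_i$ are $2\eta s$-stable. For all other segments, both $p$ and the rows are the same. Apply Lemma 7. ∎

### 5.2 Accuracy

For a segment of length $k$, let $X_i=\sum_{t\le k}x_i^t$, and let $X$ be the gain of the algorithm. The main step is the following surplus over the multiplicative weights potential. We prove it in Section 5.3.

**Lemma 9.** *Let $\iota=\Pr[\tau=\infty]$. There is a constant $C_1$ such that every segment satisfies*

$$\mathbb E\Big[\eta X-\ln\sum_ip_ie^{\eta X_i}\Big]\ge\frac1{200}-2\iota-C_1\eta^2\,\mathbb Ek .$$

**Lemma 10.** *Algorithm 4 has regret at most $(\ln d+2)/\eta+C_1\eta n$.*

*Proof.* Let $i^*$ be the best column. Over an epoch with column sums $c_1,\dots,c_d$, the terms $\ln\sum_ip_ie^{\eta X_i}$ telescope to

$$\ln\Big(\frac1d\sum_ie^{\eta c_i}\Big)\ge\eta c_{i^*}-\ln d.$$

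If there are $Z$ segments, there are at most $1+Z/E$ epochs. At most one segment has $\tau=\infty$, and the segment lengths sum to $n$. Apply Lemma 9 to each segment, conditioned on the past, and sum. This gives

$$\eta\cdot\text{regret}\le\Big(1+\frac{\mathbb EZ}E\Big)\ln d-\frac{\mathbb EZ}{200}+2+C_1\eta^2n.$$

The terms involving $\mathbb EZ$ have a nonpositive sum, by the choice of $E$. ∎

### 5.3 Accuracy proofs

*Proof of Lemma 9.* Let $A\ge0$ be $\eta$ times the amount by which the best strategy outgains the baseline in the segment. Let

$$\Phi=\ln\sum_ip_ie^{r_{ib}(k)}=\ln\sum_ip_ie^{\eta X_i}-\eta X_b.$$

Neither $k$ nor the strategies depend on the coins of the combiner. By Lemma 6 and the choice of $L$, the left side of Lemma 9 is at least $\mathbb E[A-\Phi]-0.003-C_1\eta^2\mathbb Ek$. It remains to show that

$$\mathbb E[A-\Phi]\ge0.008-2\iota.\tag{5}$$

Since $\nu_b$ grows by at most $2\omega$ per row, we always have $\nu_b(k)\le1+|\xi|+2\omega$. Let $\mathcal G$ be the event that $\tau<\infty$ and $|\xi|\le\omega$. Then $\Pr[\mathcal G]\ge1-\iota-\omega$, and on $\mathcal G$ we have

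$$1-\omega\le\nu_b(\tau)\le1+3\omega.$$

Define $\pi=\Pr[\mathcal G\text{ and }r_{b'b}(\tau)\le3/4]$. We show that the scouts earn almost 1, that $\Phi$ is small if $\pi$ is large, and that the switch earns a surplus if $\pi$ is small.

**Step 1: the scouts.** Fix $(b,\xi)$ in $\mathcal G$, and let $\theta_i=M_{ib}(\tau)-1+2\omega$. Call a pick of $i$ at time $t_0$ *early* if $M_{ib}(t_0)\le\theta_i$.

If $\theta_i\ge0$, the last early time for $i$ is before $\tau$, and at that time $M_{ib}\ge\theta_i-2\omega$. Summing the numerators in (4) over all early picks therefore gives at least

$$e^{-4\omega}\sum_{i:\,\theta_i\ge0}p_ie^{2\theta_i}\ge e^{-4\omega}\Big(e^{2(\nu_b(\tau)-1+2\omega)}-1\Big)\ge e^{-4\omega}(e^{2\omega}-1)\ge\omega.$$

The denominators are at most $(1+e^{2+6\omega})^2\le100$. So each scout makes an early pick with probability at least $\omega/100$. By the choice of $K$, some scout does so with probability at least $1-\omega$.

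Consider the first such scout. By (3), there is $t\le\tau$ with $r_{ib}(t)\ge M_{ib}(\tau)-\omega$. This value exceeds $M_{ib}(t_0)$, so $t>t_0$ and $r_{ib}(t)-r_{ib}(t_0)\ge1-3\omega$. With probability at least $1-\omega$, the scout's AboveThreshold has accuracy $\omega$. It then stops by time $t$, at a value of at least $1-6\omega$. Thus

$$\Pr[A\ge1-6\omega]\ge1-\iota-3\omega.\tag{6}$$

**Step 2: the potential.** Let $y_i=\exp(r_{ib}(k)-\nu_b(k))$. By (3), $\sum_ip_iy_i^2\le1$. The identity $y=\frac12\big(1+y^2-(1-y)^2\big)$ and the bound $\ln(1-v)\le-v$ give

$$\Phi=\nu_b(k)+\ln\sum_ip_iy_i\le\nu_b(k)-\tfrac12\sum_ip_i(1-y_i)^2.$$

On $\mathcal G$, every column with $r_{ib}(\tau)\le3/4$ has $y_i\le e^{-0.24}$, and hence $\frac12(1-y_i)^2\ge1/50$. The column $b'$ has law $p$ and is independent of $(b,\xi)$. Therefore

$$\mathbb E\,\Phi\le1+3\omega-\pi/50.\tag{7}$$

**Step 3: the switch.** Let $\mathcal H$ be the event that $\mathcal G$ holds and $r_{b'b}(\tau)>3/4$. Then $\Pr[\mathcal H]\ge1-\iota-\omega-\pi$. Let $\mathcal H'$ be the same event with the roles of $(b,\xi)$ and $(b',\xi')$ exchanged. These two pairs are independent and identically distributed. By symmetry, the event $\mathcal D=\mathcal H\cap\mathcal H'\cap\{\tau'\le\tau\}$ satisfies

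$$\Pr[\mathcal D]\ge\tfrac12\Pr[\mathcal H\cap\mathcal H']\ge\tfrac12-\iota-\omega-\pi.\tag{8}$$

On $\mathcal D$, the switch shows that

$$A\ge r_{b'b}(\tau)-r_{b'b}(\tau')=r_{b'b}(\tau)+r_{bb'}(\tau')>3/2.$$

**Conclusion.** We have $A\ge(1-6\omega)\mathbf 1[A\ge1-6\omega]+\frac1{50}\mathbf 1_{\mathcal D}$ in all cases. By (6) and (8),

$$\mathbb EA\ge1-\iota-9\omega+\tfrac1{50}\big(\tfrac12-\iota-\omega-\pi\big).$$

Subtracting (7) cancels $\pi$ and gives $\mathbb E[A-\Phi]\ge0.01-13\omega-2\iota$. This implies (5). ∎

### 5.4 Choice of parameters and extension to unknown $T$

*Proof of Theorem 1, part 1.* First assume that $T$ is known, and let $R=\sqrt{T\ln d}+\Gamma\ln d/\epsilon$. If $R>T/2$, always selecting column 1 suffices. Otherwise, for a large constant $C$, set

$$B=\Big\lceil\frac{R^2}{T\ln d}\Big\rceil,\qquad n=\lceil T/B\rceil,\qquad\theta=\frac{CR}{\ln d},\qquad\eta=\frac B\theta .$$

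Since $R^2\ge T\ln d$, we have $B\le2R^2/(T\ln d)<T$. Hence $n\ge2$, $nB\le2T$ and $\eta\le1/C\le c_0$. Average the rows in batches of $B$, padding the last batch with zeros. Run Algorithm 4 on the $n$ averages, and use each selected column for a whole batch.

By Lemma 10, the regret is

$$O\big(B\ln d/\eta+B\eta n\big)=O\big(\theta\ln d+BT/\theta\big)=O(R).$$

For privacy, a changed row moves one average by at most $s=1/B$. So $\eta s=1/\theta\le\epsilon/(C\Gamma)$. Moreover $R\ge\ln d/\epsilon$, which gives $n\le2T^2\ln d/R^2\le3(\epsilon T)^2$ and thus $\ln n=O(\Gamma)$. In Lemma 8 we therefore have $\epsilon_1=O(\epsilon/C)$ and $\epsilon_2=O(\epsilon/(C\Lambda))$.

If $\Lambda=\ln d$, the log-likelihood ratio is always at most $\epsilon_1+E\epsilon_2=O(\epsilon/C)$. Otherwise $\Lambda^2=\ln d\ln(1/\delta)$, and Fact 3 bounds the ratio by $O(\epsilon/C)$ except with probability $\delta$. For large $C$, both cases give $(\epsilon,\delta)$-differential privacy.

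Each row requires updating $O(d)$ running sums. Each of the $O(1)$ counters needs only the integrals for its next two anchors. So the work per row is $O(d)$.

Now suppose that $T$ is unknown. For $j\ge1$, let $T_j$ be the largest length with $R^*(T_j)\le2^j$. Run fresh copies of the algorithm on consecutive blocks of lengths $T_1,T_2,\dots$. Each row is read by one copy, so privacy is unchanged. If time $T$ lies in block $j\ge2$, then $T>T_{j-1}$ and so $R^*(T)>2^{j-1}$. The total regret is $O(2^1+\dots+2^j)=O(R^*(T))$. ∎

## 6 Lower Bounds

Throughout this section, $\delta\le T^{-2}$, and we fix an $(\epsilon,\delta)$-differentially private algorithm. It suffices to bound its average regret over a random stream. We start with two standard bounds.

**Lemma 11.** *We have $\mathcal R=\Omega(\min\{T,\sqrt{T\ln d}\})$ and $\mathcal R=\Omega(\min\{T,1/\epsilon\})$.*

*Proof.* Let $k=\min\{T,\lfloor\log_2d\rfloor\}$. Index $2^k$ columns by $\{0,1\}^k$ and leave the others zero. Use $k$ blocks of $\lfloor T/k\rfloor$ rows. For each row of block $j$, draw a fresh uniform bit, and give 1 to the columns whose $j$th coordinate equals it. The algorithm gains at most $1/2$ per row in expectation. The best column exceeds this by $\Omega(\sqrt{T/k})$ per block. This proves the first bound, and also the second if $\epsilon>1/8$.

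Otherwise, let $T'=\min\{T,\lfloor1/(8\epsilon)\rfloor\}$. Compare the stream whose only ones are the first $T'$ entries of column 1 with the corresponding stream for column 2. The output distributions have total variation distance at most $T'(2\epsilon+\delta)\le3/4$. Hence the two regrets sum to at least $T'/4$. ∎

### 6.1 Dependence on the stream length

**Lemma 12.** *There is a constant $Q_0$ such that, if $Q=\epsilon T/\ln d\ge Q_0$, then $\mathcal R=\Omega(\epsilon^{-1}\ln d\,\ln Q)$.*

*Proof.* Let $B=\ln d/\epsilon$, so that $T/B=Q$. For a parameter $\beta>0$, let

$$C(k)=\frac\beta{B+|k|}=\beta\int_0^1u^{B-1}u^{|k|}\,du.$$

Each $u^{|k|}$ is the covariance function of a stationary autoregressive process, so $C$ is a covariance function.

Independently for each column $i$, draw a centered Gaussian vector $(g_i^t)_{t\le T}$ with $\mathrm{Cov}(g_i^s,g_i^t)=C(t-s)$. Given $g$, draw independent signs $y_i^t\in\{-1,1\}$ with mean $\tanh g_i^t$. The stream is $x_i^t=(1+y_i^t)/2$. Let $a^t$ be the indicator vector of the selected column $e^t$.

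We have $|\tanh v-v|\le|v|^3$. By Fact 5,

$$\mathcal E:=\sum_t\mathbb E\max_i|g_i^t|^3=O\big(T(\beta\ln d/B)^{3/2}\big)=O\big(T(\beta\epsilon)^{3/2}\big).$$

Given $g$, the vector $a^t$ is independent of $y^t$. Together with Jensen's inequality, this shows that twice the average regret is at least

$$\mathbb E\max_i\sum_tg_i^t-\sum_t\mathbb E\langle a^t,g^t\rangle-2\mathcal E.\tag{9}$$

**The best column.** For $Q\ge4$, each sum $\sum_tg_i^t$ has variance

$$\sum_{s,t}C(t-s)\ge\frac T2\sum_{k=0}^{\lfloor T/2\rfloor}C(k)\ge\frac{\beta T}2\ln\frac Q2\ge\frac{\beta T}4\ln Q.$$

By Fact 5, the first term of (9) is at least $c\sqrt{\beta T\ln Q\ln d}$, for a constant $c>0$.

**The gain of the algorithm.** Put $\xi^s=y^s-\tanh g^s$, coordinatewise. The likelihood of $y$ given $g$ is $\prod_{i,s}e^{y_i^sg_i^s}/(2\cosh g_i^s)$. Hence the derivative of $\mathbb E[a_i^t\mid g]$ with respect to $g_i^s$ is $\mathbb E[a_i^t\xi_i^s\mid g]$. Fact 6 gives

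$$\sum_t\mathbb E\langle a^t,g^t\rangle=\sum_{s,t}C(t-s)\,\mathbb E\langle a^t,\xi^s\rangle .$$

The terms with $s\ge t$ vanish, because the algorithm is online. We may therefore replace $C(t-s)$ by $H_{st}=\operatorname{sign}(t-s)\,C(t-s)$. With $v^s=\sum_tH_{st}a^t$, we obtain

$$\sum_t\mathbb E\langle a^t,g^t\rangle=\sum_s\mathbb E\langle v^s,\xi^s\rangle.\tag{10}$$

The matrix $H$ is Toeplitz, so its operator norm is bounded by the supremum of its symbol:

$$\|H\|\le2\beta\sup_{0<\phi\le\pi}\Big|\sum_{k=1}^{T-1}\frac{\sin k\phi}{B+k}\Big|.$$

The terms with $k\le1/\phi$ contribute at most 1. In the remaining terms the coefficients decrease and are at most $\phi$, while the partial sums of $\sin k\phi$ are at most $\pi/\phi$ in absolute value. By Abel summation they contribute at most $\pi$. Thus $\|H\|\le9\beta$, and for every output sequence,

$$\sum_s\|v^s\|_2^2\le\|H\|^2\sum_t\|a^t\|_2^2\le81\beta^2T.\tag{11}$$

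Fix $s$ and let $W=\langle v^s,\xi^s\rangle$. Define $W'$ in the same way, with the same $\xi^s$, but run the algorithm with row $s$ resampled given $g$. Given $g$, the coordinates of $\xi^s$ are independent and centered, have variance at most 1, and are independent of this second run. Hence $\mathbb EW'=0$ and $\mathbb EW'^2\le\mathbb E\|v^s\|_2^2$.

Both $|W|$ and $|W'|$ are at most $b=2\sum_t|H_{st}|\le4\beta(1+\ln T)$. Integrating the privacy inequality over the tails gives

$$\mathbb EW^+\le e^\epsilon\,\mathbb EW'^++\delta b,\qquad\mathbb EW^-\ge e^{-\epsilon}\,\mathbb EW'^--\delta b.$$

Since $\mathbb EW'^+=\mathbb EW'^-=\frac12\mathbb E|W'|$, it follows that

$$\mathbb EW\le2\epsilon\sqrt{\mathbb E\|v^s\|_2^2}+2\delta b.$$

Sum over $s$, using Cauchy–Schwarz and (11). Since $\delta\le T^{-2}$ and $\epsilon T\ge1$, the value of (10) is at most $18\epsilon\beta T+8\beta\le26\epsilon\beta T$.

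**Choice of $\beta$.** Set $\beta T=\kappa^2\ln Q\,\ln d/\epsilon^2$ with $\kappa=c/52$. The first two terms of (9) then sum to at least $(c\kappa/2)\,\epsilon^{-1}\ln d\ln Q$. Moreover $\beta\epsilon=\kappa^2\ln Q/Q$, so

$$\mathcal E=O\big(\epsilon^{-1}\ln d\cdot Q^{-1/2}\ln^{3/2}Q\big).$$

This is negligible once $Q_0$ is large enough. ∎

### 6.2 Dependence on the number of columns

**Lemma 13.** *We have $\mathcal R=\Omega(\min\{T,\epsilon^{-1}\Lambda\ln d\})$.*

*Proof.* Let $K=\lfloor\frac12\log_2d\rfloor$. By Lemma 11, we may assume that $K$ exceeds any given constant and that $T\ge K$. Set

$$\ell=\min\{10^{-6}K,\ln(1/\delta)\},\qquad n=\big\lfloor K\sqrt{10^{-6}K/\ell}\big\rfloor\ge K,\qquad\beta=K/4.$$

Then $\ell\ge2\ln K$, because $\delta\le K^{-2}$. Also $n\ell=\Theta(\Lambda\ln d)$. Let $T'$ be the largest multiple of $K$ that is at most $\min\{T,n\ell/(16\epsilon)\}$. We show that the average regret exceeds $T'/10$, which proves the lemma.

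**The stream.** We use $4^K$ columns, indexed by $\{0,1\}^K\times[2^K]$. All other columns, and all rows after $T'$, are zero. Split the first $T'$ time steps into $K$ equal stages, and draw a uniform string $v^*\in\{0,1\}^K$. A column $(v,i)$ is *alive* in stage $k$ if $v$ and $v^*$ agree in their first $k$ bits.

Draw independent biases $P_e\sim\mathrm{Beta}(1,\beta)$ for the columns. Then draw vectors $y_1,\dots,y_n$ with independent entries $y_{j,e}\sim\mathrm{Bernoulli}(P_e)$, and let $\bar y$ be their average. For each $t$, draw $J_t$ uniformly from $[n]$. Row $t$ equals $y_{J_t}$ on the columns alive at time $t$ and is zero elsewhere.

There are $2^K$ columns that stay alive throughout, and $\Pr[P_e\ge3/4]=4^{-\beta}=2^{-K/2}$. So the best column gains at least $0.7T'$ in expectation.

**The algorithm uses many good columns.** Let $u_e$ be the fraction of times $t\le T'$ at which $e$ is both selected and alive. Then $\|u\|_1\le1$, and the expected gain is $T'\,\mathbb E\langle u,\bar y\rangle$. Suppose that the average regret is at most $T'/10$. Then $\mathbb E\langle u,\bar y\rangle\ge0.6$.

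A column selected in stage $k$ is independent of the later bits of $v^*$. So it is alive in stage $k+j$ with probability at most $2^{-j}$. Hence

$$\mathbb E\|u\|_2^2\le\frac2{T'^2}\sum_{s\le t}\Pr[e^s\text{ is alive at time }t]\le\frac4K.$$

Let $\tilde u=u$ if $\|u\|_2^2\le40/K$, and $\tilde u=0$ otherwise. By Markov's inequality, $\mathbb E\langle\tilde u,\bar y\rangle\ge1/2$. Note that $\tilde u$ is a function of the output and $v^*$.

**The output is correlated with some $y_j$.** Given $y_1,\dots,y_n$, the biases are independent of $\tilde u$, and $P_e$ has mean $(1+n\bar y_e)/(1+\beta+n)$. Therefore

$$\mathbb E\langle\tilde u,\bar y-P\rangle=\mathbb E\sum_e\tilde u_e\frac{(1+\beta)\bar y_e-1}{1+\beta+n}\ge\frac{(\beta-1)/2}{1+\beta+n}\ge\frac K{24n}.$$

Let $\gamma=K/(72n)$, and note that $\gamma\ge13\sqrt{\ell/K}$. For some $j$, the variable $Z=\langle\tilde u,y_j-P\rangle$ has mean at least $3\gamma$. Since $Z\le1$, we get $\Pr[Z>\gamma]\ge2\gamma$.

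**This contradicts privacy.** Run the algorithm with $y_j$ replaced by a fresh sample given $P$. Define $Z'$ from this run and the original $y_j$. Conditioned on $P$, $v^*$, the indices $J_t$ and this run, Hoeffding's inequality gives

$$\Pr[Z'>\gamma]\le\exp(-\gamma^2K/20)\le e^{-\ell}.$$

The two streams differ in at most $m=|\{t:J_t=j\}|$ rows. We have $m\delta\le T\delta\le\sqrt\delta\le e^{-\ell/2}$. Since $m$ is binomial with mean $T'/n$, we also have $\mathbb Ee^{\epsilon m}\le e^{2\epsilon T'/n}\le e^{\ell/8}$. Apply Fact 4 given the indices $J_t$, and then average over them:

$$2\gamma\le e^{\ell/8}\big(e^{-\ell}+e^{-\ell/2}\big)\le2e^{-3\ell/8}.$$

But $\gamma\ge K^{-1/2}\ge e^{-\ell/4}$, a contradiction. ∎

### 6.3 Combining the bounds

*Proof of Theorem 1, part 2.* Let $Q=\epsilon T/\ln d$. If $Q<Q_0$, then Lemma 13 already gives $\mathcal R=\Omega(T)$. Otherwise,

$$\ln(2+\epsilon T)\le\ln Q+\ln(2+\ln d)=O(\ln Q+\Lambda),$$

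since $\Lambda=\Omega(\sqrt{\ln d})$. It follows that

$$R^*(T)=O\Big(\min\{T,\sqrt{T\ln d}\}+\epsilon^{-1}\ln d\ln Q+\min\{T,\epsilon^{-1}\Lambda\ln d\}\Big).$$

The three terms are $O(\mathcal R)$ by Lemmas 11, 12 and 13. All streams used in these lemmas have entries in $\{0,1\}$. ∎

## References

- [AAFL96] B. Awerbuch, Y. Azar, A. Fiat, T. Leighton. Making commitments in the face of uncertainty: how to pick a winner almost every time. STOC 1996.
- [AFKT23a] H. Asi, V. Feldman, T. Koren, K. Talwar. Private online prediction from experts: separations and faster rates. COLT 2023. arXiv:2210.13537.
- [AFKT23b] H. Asi, V. Feldman, T. Koren, K. Talwar. Near-optimal algorithms for private online optimization in the realizable regime. ICML 2023. arXiv:2302.14154.
- [AKLT24] H. Asi, T. Koren, D. Liu, K. Talwar. Private online learning via lazy algorithms. NeurIPS 2024. arXiv:2406.03620.
- [AS17] N. Agarwal, K. Singh. The price of differential privacy for online learning. ICML 2017.
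- [BDL26] K. Bairaktari, M. E. Dahl, K. G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876.
- [BUV14] M. Bun, J. Ullman, S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC 2014.
- [CC26] T. Cesari, R. Colomboni. Optimal gap-dependent regret for private stochastic decision-theoretic online learning. arXiv:2605.29148.
- [CSS11] T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics. ACM TISSEC, 2011.
- [DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
- [DNPR10] C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC 2010.
- [DNRR15] C. Dwork, M. Naor, O. Reingold, G. Rothblum. Pure differential privacy for rectangle queries via private partitions. ASIACRYPT 2015.
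- [DR14] C. Dwork, A. Roth. The algorithmic foundations of differential privacy. Foundations and Trends in Theoretical Computer Science, 2014.
- [DRV10] C. Dwork, G. Rothblum, S. Vadhan. Boosting and differential privacy. FOCS 2010.
- [Few26] A few experts suffice: near-optimal (private) online learning with limited subscriptions. arXiv:2612.28113.
- [HL26] C. Harrison, E. Leeman. Tight lower bounds for differentially private continual counting. arXiv:2609.17650.
- [HSS23] M. Henzinger, A. R. Sricharan, T. A. Steiner. Differentially private histogram, predecessor, and set cardinality under continual observation. arXiv:2306.10428.
- [JRSS23] P. Jain, S. Raskhodnikova, S. Sivakumar, A. Smith. The price of differential privacy under continual observation. ICML 2023.
- [JT14] P. Jain, A. Thakurta. (Near) dimension independent risk bounds for differentially private learning. ICML 2014.
- [KP70] S. Kwapień, A. Pełczyński. The main triangle projection in matrix spaces and its applications. Studia Mathematica, 1970.
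- [LY26] B. Li, P. Ye. Private online prediction from experts with small losses. arXiv:2610.29575.
- [PZ23] B. Peng, F. Zhang. Online prediction in sub-linear space. SODA 2023.
- [SU16] T. Steinke, J. Ullman. Between pure and approximate differential privacy. Journal of Privacy and Confidentiality, 2016.
- [SU17] T. Steinke, J. Ullman. Tight lower bounds for differentially private selection. FOCS 2017.
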